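\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\VD}{V_{\mathrm D}}
\newcommand{\VR}{V_{\mathrm R}}
\newcommand{\rD}{\rho_{\mathrm D}}
\newcommand{\rR}{\rho_{\mathrm R}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\tX}{\tilde X}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
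\newtheorem{remark}[theorem]{Remark}

\title{\bf Sharp comparison of deterministic- and random-scan Gibbs samplers with any number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic variances of the deterministic-scan and random-scan Gibbs samplers are compared function by function. The best possible constants in both directions are found for every number $n$ of components and every vector of selection probabilities, with no ergodicity assumption. They are eigenvalues of explicit $n\times n$ matrices, and reduce to Qin's constants when $n=2$. With equal selection probabilities, the deterministic scan is at least as efficient as the random scan for all targets and functions if and only if $n\le4$. For larger $n$, its worst-case loss is the factor $1/[2\sin^2(\pi/n)]$. For general reversible updates, the deterministic scan is at least as efficient whenever their spectra lie in $[\cos(2\pi/n),1]$, and this threshold is sharp. The closure of the set of possible pairs of convergence rates of the two Gibbs samplers is also determined.
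\end{abstract}

\section{Introduction}

A Gibbs sampler explores a joint distribution by redrawing one component at a time from its full conditional distribution. \cite{qin2024} determined how far apart the asymptotic variances of the deterministic-scan and random-scan versions can be when there are two components, and left the case of three or more open. This paper settles that case.

Let $n\ge2$, and let $\Pi$ be the law of $X=(X_1,\dots,X_n)$ on a product of measurable spaces. Write $X_{-i}$ for $X$ with the $i$th component removed, and assume that $X_i$ has a regular conditional distribution given $X_{-i}$. A \emph{scan} is a sequence $i_1,i_2,\dots$ in $\{1,\dots,n\}$. It may be random, provided that it is generated before the chain is run. Given the scan, draw $\tX_0\sim\Pi$, and obtain $\tX_t$ from $\tX_{t-1}$ by redrawing component $i_t$ from its conditional distribution. There are two standard choices.
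\begin{itemize}
\item The deterministic-scan Gibbs (DG) sampler takes $i_t\equiv t \pmod n$.
\item The random-scan Gibbs (RG) sampler draws the $i_t$ independently from a probability vector $p=(p_1,\dots,p_n)$ with positive entries.
\end{itemize}
For a square integrable function $f$, the sample mean and its asymptotic variance are
\[
S_T(f)=\frac1T\sum_{t=1}^Tf(\tX_t),\qquad V(f)=\lim_{T\to\infty}T\var[S_T(f)].
\]
We will see that this limit exists in $[0,\infty]$ for both samplers. Denote it by $\VD(f)$ and $\VR(f,p)$, respectively, and write $\VR(f)$ when $p$ is uniform.

The case $n=2$ is well understood. \cite{greenwood1998} showed that $\VD(f)\le\VR(f)$, and \cite{andrieu2016} extended this to any two reversible updates. For $p=(r,1-r)$, and assuming a spectral gap, \cite{qin2024} proved the sharp bounds $\VD(f)\le k_1\VR(f,p)$ and $\VR(f,p)\le k_2\VD(f)$, where
\begin{equation}\label{eq:qin}
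k_1=1-r+r^2+\sqrt{r^2(1-r)^2+(1-2r)^2},\qquad k_2=\frac{k_1}{2r(1-r)}.
\end{equation}
The proof rests on the normal form of \cite{halmos1969} for two projections, which has no counterpart for three.

For $n\ge3$, \cite{greenwood1998} gave series for the two variances and an information bound; see Remark~\ref{rem:gmw}. Recent work has concentrated on spectral gaps. \cite{chlebicka2025} showed that one scan has a gap if and only if the other does. \cite{gaitonde2024}, \cite{kwon2026a} and \cite{kwon2026b} compared the sizes of the gaps, and the optimal orders in $n$ are now known when the gap is defined through the norm of a sweep. A gap, however, describes the worst function and not the function at hand. For instance, the variance comparison of \cite{kwon2026a}, which concerns chains recorded once every $n$ updates, bounds the difference of the two variances by $4\var_\Pi(f)$ divided by the product of the gaps.

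Our main result, Theorem~\ref{thm:main}, gives the optimal $k_1$ and $k_2$ for all $n$ and $p$, for every target and every square integrable $f$. For uniform $p$, the argument yields
\[
\frac12\,[\VR(f)-\var_\Pi(f)]\le\VD(f)-\var_\Pi(f)\le\frac{\VR(f)-\var_\Pi(f)}{2\sin^2(\pi/n)}.
\]
Thus the ordering $\VD(f)\le\VR(f)$ persists for three and four components, and first fails for five. The proof describes both variances through the ways of splitting $f$ into $n$ functions with zero conditional means. The comparison then reduces to inequalities between $n\times n$ matrices that do not depend on $\Pi$. Optimality is proved by showing that every finite-dimensional system of $n$ projections occurs, up to an arbitrarily small error, inside an $n$-component Gibbs sampler.

Section~\ref{sec:pre} sets up the notation. Section~\ref{sec:main} compares the variances, accounts for computation cost, and extends Andrieu's theorem to $n$ updates. Section~\ref{sec:rate} treats convergence rates, and Section~\ref{sec:discuss} lists some remaining questions. The extremal examples are constructed in the Appendix.

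\section{Preliminaries}\label{sec:pre}

\subsection{Basic properties of Gibbs updates}

Let $H=L_0^2(\Pi)$ be the real Hilbert space of square integrable functions with mean zero, and assume that $H\ne\{0\}$. Centering does not affect variances, so we take $f\in H$. Define
\[
P_if=\E[f(X)\mid X_{-i}],\qquad Q_i=I-P_i.
\]
These are orthogonal projections on $H$, and $P_i$ is the Markov operator of the update of component $i$.

\begin{lemma}\label{lem:mart}
Fix a non-random scan. For $h\in H$ and $t\ge1$,
\begin{equation}\label{eq:incr}
h(\tX_t)-h(\tX_{t-1})=Q_{i_t}h(\tX_t)-Q_{i_t}h(\tX_{t-1}).
\end{equation}
The first term on the right has conditional mean zero given $(\tX_s)_{s<t}$, and the second has conditional mean zero given $(\tX_s)_{s\ge t}$. Consequently, for $h_1,\dots,h_T\in H$, each of $\sum_tQ_{i_t}h_t(\tX_t)$ and $\sum_tQ_{i_t}h_t(\tX_{t-1})$ has second moment $\sum_t\|Q_{i_t}h_t\|^2$.
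\end{lemma}

\begin{proof}
The value of $P_{i_t}h$ does not change at step $t$, which gives~\eqref{eq:incr}. By the Markov property and the reversibility of a single update, both conditional means are values of $P_{i_t}Q_{i_t}h=0$. Hence the terms of each sum are orthogonal.
\end{proof}

This is a discrete form of the forward-backward martingale decomposition of \cite{lyons1988}.

\subsection{Splittings and matrices}\label{ssec:mat}

Give $H^n$ the inner product $\langle\by,\bz\rangle=n^{-1}\sum_i\langle y_i,z_i\rangle$, and read component indices modulo $n$. A real $n\times n$ matrix $M$ acts on $H^n$ by $(M\bz)_i=\sum_jM_{ij}z_j$. Expanding in an orthonormal basis of $H$ shows that Loewner inequalities between symmetric matrices remain true on $H^n$. The set of \emph{splittings} of $f\in H$ is
\[
\F(f)=\Big\{\bz\in H^n:\ z_i\in\ran Q_i\text{ for all }i,\quad \frac1n\sum_{i=1}^nz_i=f\Big\}.
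\]
It is either empty or a translate of the closed subspace $N=\F(0)$.

Let $J$ be the matrix with all entries $1/n$, and let $U$ be the cyclic shift, $(U\bz)_i=z_{i+1}$. Every splitting of $f$ satisfies $J\bz=\bff:=(f,\dots,f)$, so $\langle\bz,J\bz\rangle=\|f\|^2$. Put
\[
B=\big[J+\tfrac12(I-U)\big]^{-1},\qquad A=B-I.
\]
With $\omega=e^{2\pi\mathrm i/n}$, the vector $(\omega^{jk})_{j=1}^n$ is an eigenvector of $B$. The eigenvalue is $1$ for $k=0$, and is $2/(1-\omega^k)=1+\mathrm i\cot(\pi k/n)$ for $1\le k<n$. Therefore
\begin{equation}\label{eq:A}
A^\top=-A,\qquad AJ=JA=0,\qquad\|A\|=\cot(\pi/n).
\end{equation}
The comparison is governed by the two symmetric matrices
\begin{equation}\label{eq:GL}
\begin{aligned}
G&=BB^\top=I+A^\top A=\big[J+\tfrac14(2I-U-U^\top)\big]^{-1},\\
\Lambda(p)&=\frac2n\diag\Big(\frac1{p_1},\dots,\frac1{p_n}\Big)-J.
\end{aligned}
\end{equation}
The second is positive definite, since the Cauchy--Schwarz inequality gives
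\begin{equation}\label{eq:l1}
n\,\zeta^\top\Lambda(p)\zeta=2\sum_i\frac{\zeta_i^2}{p_i}-\Big(\sum_i\zeta_i\Big)^2\ge\Big(\sum_i|\zeta_i|\Big)^2,\qquad\zeta\in\R^n.
\end{equation}

\section{Comparing Asymptotic Variances}\label{sec:main}

\subsection{Characterizing $\VD(f)$ and $\VR(f,p)$}

For the RG sampler, we only need to rewrite the standard formula for reversible chains \citep{kipnis1986}.

\begin{proposition}\label{pro:VR}
For $f\in H$, with the convention $\min\emptyset=\infty$,
\[
\VR(f,p)=2\sup_{b\in H}\Big\{2\langle f,b\rangle-\sum_ip_i\|Q_ib\|^2\Big\}-\|f\|^2=\min_{\bz\in\F(f)}\langle\bz,\Lambda(p)\bz\rangle.
\]
\end{proposition}

\begin{proof}
Let $L=\sum_ip_iQ_i$, and let $\sigma_f$ be its spectral measure at $f$, which is supported on $[0,1]$. By monotone convergence,
\[
T\var[S_T(f)]=\int\Big[1+2\sum_{t=1}^{T-1}(1-t/T)(1-x)^t\Big]\sigma_f(\mathrm dx)\to2m-\|f\|^2,
\]
where $m=\int x^{-1}\sigma_f(\mathrm dx)\in[0,\infty]$. For $\varepsilon>0$,
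\[
\langle f,(L+\varepsilon I)^{-1}f\rangle=\sup_b\{2\langle f,b\rangle-\langle b,Lb\rangle-\varepsilon\|b\|^2\}.
\]
Taking the supremum over $\varepsilon$ shows that $m$ is the supremum in the statement.

If $\bz\in\F(f)$, then for every $b$,
\[
2\langle f,b\rangle-\langle b,Lb\rangle=\sum_i\big[2\langle z_i/n,Q_ib\rangle-p_i\|Q_ib\|^2\big]\le\sum_i\frac{\|z_i\|^2}{n^2p_i}=\frac{\langle\bz,\Lambda(p)\bz\rangle+\|f\|^2}2.
\]
So the right side is at least $m$. Conversely, suppose that $m<\infty$. Scaling $b$ gives $\langle f,b\rangle^2\le m\sum_ip_i\|Q_ib\|^2$. Apply the Riesz representation theorem to the functional $(\sqrt{p_i}\,Q_ib)_i\mapsto\langle f,b\rangle$. It gives $a_i\in\ran Q_i$ with $\sum_i\|a_i\|^2\le m$ and $f=\sum_i\sqrt{p_i}\,a_i$. The splitting $z_i=n\sqrt{p_i}\,a_i$ then attains $m$.
\end{proof}

The next result is a lower bound for all scans.

\begin{proposition}\label{pro:any}
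For an arbitrary scan, let $T_i$ be the number of $t\le T$ with $i_t=i$. If $\E T_i/T\to p_i$ for all $i$, then, for $f\in H$,
\[
\liminf_{T\to\infty}T\var[S_T(f)]\ge\tfrac12\big[\VR(f,p)+\|f\|^2\big].
\]
\end{proposition}

\begin{proof}
First let the scan be non-random. For $b\in H$, put $W=b(\tX_0)+\sum_{t=1}^TQ_{i_t}b(\tX_t)$. By~\eqref{eq:incr}, for $1\le s\le T$,
\[
W=b(\tX_s)+\sum_{t=1}^sQ_{i_t}b(\tX_{t-1})+\sum_{t=s+1}^TQ_{i_t}b(\tX_t).
\]
Lemma~\ref{lem:mart} gives $\E[W\mid\tX_s]=b(\tX_s)$, so $\E[S_T(f)W]=\langle f,b\rangle$. It also gives $\E W^2=\|b\|^2+\sum_iT_i\|Q_ib\|^2$. Expanding $\E[(S_T(f)-W/T)^2]\ge0$, we obtain
\[
T\,\E[S_T(f)^2]\ge2\langle f,b\rangle-\sum_i\frac{T_i}T\|Q_ib\|^2-\frac{\|b\|^2}T.
\]
For a random scan, average this inequality over the scan. Now let $T\to\infty$, take the supremum over $b$, and use Proposition~\ref{pro:VR}.
\end{proof}

\begin{remark}\label{rem:gmw}
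The variable $W$ is the score for tilting $\Pi$ in the direction $b$. Proposition~\ref{pro:any} is thus a Cram\'er--Rao version of the information bound of \cite{greenwood1998}, and for the DG sampler it should be regarded as essentially theirs. It is needed here to handle infinite variances.
\end{remark}

The DG sampler also selects a splitting, though in general not a minimizing one.

\begin{proposition}\label{pro:VD}
Let $f\in H$. If $\F(f)$ is empty, then $\VD(f)=\infty$. Otherwise there is a unique $\bu\in\F(f)$ with $B\bu\perp N$, and $\VD(f)=\|\bu\|^2$.
\end{proposition}

\begin{proof}
The first claim follows from Propositions~\ref{pro:VR} and~\ref{pro:any}. Suppose that $\bz\in\F(f)$, and let $P_N$ be the orthogonal projection onto $N$. Since $P_NAP_N$ is skew-adjoint, $I+P_NAP_N$ is invertible. Hence $P_NB\bu=0$ has exactly one solution in $\bz+N$, namely
\begin{equation}\label{eq:u}
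\bu=\bz-(I+P_NAP_N)^{-1}P_NB\bz.
\end{equation}
Put $\by=-B\bu/2$. From $\bu=JB\bu+\frac12(I-U)B\bu$ and $JB=J$, we get
\[
f-u_i=y_i-y_{i+1}\quad\text{for all }i.
\]
Inside $\prod_i\ran Q_i$, the space $N$ is the orthogonal complement of $\{(Q_ib)_i:b\in H\}$. The vector $(Q_iy_i)_i$ is orthogonal to $N$, so it lies in the closure of that set. Given $\varepsilon>0$, we can therefore choose $b\in H$ such that $\phi_i=y_i-b$ satisfies $\|Q_i\phi_i\|\le\varepsilon$ for all $i$. Since $f-u_i=\phi_i-\phi_{i+1}$, summation by parts and~\eqref{eq:incr} give
\[
\sum_{t=1}^T(f-u_t)(\tX_t)=\phi_1(\tX_0)-\phi_{T+1}(\tX_T)+\sum_{t=1}^TQ_t\phi_t(\tX_t)-\sum_{t=1}^TQ_t\phi_t(\tX_{t-1}).
\]
By Lemma~\ref{lem:mart}, the right side has $L^2$ norm at most $2\max_i\|\phi_i\|+2\varepsilon\sqrt T$. As $\varepsilon$ is arbitrary, the left side is $o(\sqrt T)$ in $L^2$. By the same lemma, $\sum_{t=1}^Tu_t(\tX_t)$ has second moment $T\|\bu\|^2+O(1)$. The result follows.
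\end{proof}

\subsection{The comparison}

With $G$ and $\Lambda(p)$ as in~\eqref{eq:GL}, define
\[
k_1(p)=\max_{\zeta\in\R^n\setminus\{0\}}\frac{\zeta^\top G\zeta}{\zeta^\top\Lambda(p)\zeta},\qquad
k_2(p)=\max_{\zeta\in\R^n\setminus\{0\}}\frac{\zeta^\top\Lambda(p)\zeta}{\zeta^\top\zeta}.
\]
These are the largest eigenvalues of $\Lambda(p)^{-1}G$ and $\Lambda(p)$.

\begin{theorem}\label{thm:main}
For every $n\ge2$, every $p$, every target $\Pi$, and every $f\in L_0^2(\Pi)$,
\[
\VD(f)\le k_1(p)\VR(f,p),\qquad\VR(f,p)\le k_2(p)\VD(f).
\]
For each $n$ and $p$, neither constant can be lowered, even among targets that have a positive density on $[0,1]^n$ and whose RG samplers have a spectral gap.
\end{theorem}

\begin{proof}
If $\F(f)$ is empty, both variances are infinite. Otherwise, let $\bu$ be as in Proposition~\ref{pro:VD}, and let $\bz$ be the minimizer in Proposition~\ref{pro:VR}. Since $A$ is skew-symmetric and $\bu-\bz\in N$,
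\[
\|\bu\|^2=\langle\bu,B\bu\rangle=\langle\bz,B\bu\rangle\le\|B^\top\bz\|\,\|\bu\|.
\]
Together with the minimality of $\bz$, this gives
\begin{equation}\label{eq:key}
\VD(f)=\|\bu\|^2\le\langle\bz,G\bz\rangle,\qquad
\VR(f,p)=\langle\bz,\Lambda(p)\bz\rangle\le\langle\bu,\Lambda(p)\bu\rangle.
\end{equation}
Now use $G\le k_1(p)\Lambda(p)$ and $\Lambda(p)\le k_2(p)I$. Optimality is proved in Appendix~\ref{app:sharp}.
\end{proof}

When $n=2$ and $p=(r,1-r)$, we have $G=I$. The matrix $\Lambda(p)$ has trace $(1-r+r^2)/[r(1-r)]$ and determinant $1/[2r(1-r)]$, and we recover~\eqref{eq:qin}. For uniform $p$, the constants have a closed form for every $n$.

\begin{corollary}\label{cor:unif}
For uniform $p$, $k_1(p)=\max\{1,1/[2\sin^2(\pi/n)]\}$ and $k_2(p)=2$. In particular, $\VD(f)\le\VR(f)$ holds for all $\Pi$ and $f$ if and only if $n\le4$. Moreover,
\begin{equation}\label{eq:unif}
\frac{\VR(f)-\|f\|^2}2\le\VD(f)-\|f\|^2\le\frac{\VR(f)-\|f\|^2}{2\sin^2(\pi/n)},
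\end{equation}
and both constants in~\eqref{eq:unif} are optimal.
\end{corollary}

\begin{proof}
Here $\Lambda=2I-J$. Both $G$ and $\Lambda$ fix the constant vectors. On their orthogonal complement, $\Lambda=2I$, and the largest eigenvalue of $G$ is $1+\cot^2(\pi/n)=1/\sin^2(\pi/n)$. This gives $k_1$ and $k_2$. It also gives $\Lambda-J=2(I-J)$ and $G-J\le(\Lambda-J)/[2\sin^2(\pi/n)]$, which turn~\eqref{eq:key} into~\eqref{eq:unif}. For optimality, see Appendix~\ref{app:sharp}.
\end{proof}

\begin{example}
Let $X_1,X_2,X_3$ be independent standard normal variables, and let $f(x)=x_1x_2$. Then $\bu=(f,2f,0)$, while the minimizing splitting for uniform $p$ is $(3f/2,3f/2,0)$. Thus $\VD(f)=5/3$ and $\VR(f)=2$, so the upper bound in~\eqref{eq:unif} is attained.
\end{example}

\cite{qin2024} noted that $k_1(p)\le2$ for all $p$ when $n=2$. The general statement is as follows.

\begin{corollary}
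For every $n\ge2$, $\sup_pk_1(p)=(n^2+2)/3$.
\end{corollary}

\begin{proof}
Since $G$ is circulant, each diagonal entry equals
\[
\frac1n\Big[1+\sum_{k=1}^{n-1}\frac1{\sin^2(\pi k/n)}\Big]=\frac{n^2+2}{3n}.
\]
Since $G$ is positive definite, no entry is larger in absolute value. The upper bound now follows from~\eqref{eq:l1}. For the lower bound, take $\zeta=(1,0,\dots,0)^\top$ and let $p_1\to1$.
\end{proof}

\subsection{Computation cost}

Following \cite{qin2024}, suppose that updating component $i$ takes time $\tau_i>0$. Put $\bar\tau=n^{-1}\sum_i\tau_i$ and $\tau_p=\sum_ip_i\tau_i$. The adjusted variances are $\VD^\dagger=\bar\tau\VD$ and $\VR^\dagger=\tau_p\VR$. By Theorem~\ref{thm:main}, the optimal upper bounds on $\VD^\dagger/\VR^\dagger$ and $\VR^\dagger/\VD^\dagger$ are $\bar\tau k_1(p)/\tau_p$ and $\tau_pk_2(p)/\bar\tau$. Qin's conclusion that a well-tuned random scan loses little and may gain much extends to all $n$.

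\begin{corollary}\label{cor:cost}
Let $\delta>0$, and let $p_i$ be proportional to $1+\delta\bar\tau/\tau_i$. Then $\VR^\dagger(f,p)\le2(1+\delta)\VD^\dagger(f)$ for all $f\in H$. If $P_jf=0$, then also
\[
\VR^\dagger(f,p)\le2n(1+\delta^{-1})\,\frac{\tau_j}{\bar\tau}\,\VD^\dagger(f).
\]
\end{corollary}

\begin{proof}
Write $p_i=c(1+\delta\bar\tau/\tau_i)$. Then $\tau_p=cn\bar\tau(1+\delta)$ and $k_2(p)\le2/(nc)$, which gives the first bound. If $P_jf=0$, the splitting with $z_j=nf$ and all other entries zero shows that $\VR(f,p)\le2\|f\|^2/p_j\le2\tau_j\|f\|^2/(c\delta\bar\tau)$. Finally, $\VD(f)=\|\bu\|^2\ge\|J\bu\|^2=\|f\|^2$.
\end{proof}

With $\delta=(\tau_j/\bar\tau)^{1/2}$, the two factors tend to $2$ and $0$ as $\tau_j/\bar\tau\to0$. For $n=2$, Qin favors the cheap component while keeping the factor exactly $2$. This is not possible in general. Take $n=3$ and $\tau_1=\tau_2$. The vector $\zeta=(1,-1,0)^\top$ shows that $k_2(p)\ge4/[3(p_1+p_2)]$, and hence $\tau_pk_2(p)/\bar\tau>2$ whenever $p_3>1/3$.

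\subsection{General reversible updates}\label{ssec:mwg}

In this subsection, the Gibbs updates are replaced by arbitrary $\Pi$-reversible kernels $K_1,\dots,K_n$, such as Metropolis-within-Gibbs steps, and $p$ is uniform. As in \cite{andrieu2016}, we assume that
\begin{equation}\label{eq:summ}
\sum_{t=1}^\infty|\langle f,K_{i+1}\cdots K_{i+t}f\rangle|<\infty\quad\text{for all }i.
\end{equation}

\begin{theorem}\label{thm:mwg}
Let $\lambda\in(-1,1)$ and $\mu=(1-\lambda)/(1+\lambda)$. Suppose that the spectrum of each $K_i$ lies in $[\lambda,1]$, and that $f\in H$ satisfies~\eqref{eq:summ}. Then
\[
\frac{\VR(f)}{1+\mu}\le\VD(f)\le\max\Big\{1,\frac{1+\mu^2\cot^2(\pi/n)}{1+\mu}\Big\}\VR(f).
\]
Both constants are optimal in this class of kernels. In particular, $\VD(f)\le\VR(f)$ holds throughout the class if and only if $\lambda\ge\cos(2\pi/n)$.
\end{theorem}

\begin{proof}
Let $\bar K=n^{-1}\sum_iK_i$, and let $\sigma_f$ be its spectral measure at $f$. By~\eqref{eq:summ} and the spectral theorem, respectively,
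\[
\VD(f)=\|f\|^2+\frac2n\sum_{i=1}^n\sum_{t=1}^\infty\langle f,K_{i+1}\cdots K_{i+t}f\rangle,\qquad
\VR(f)=\int\frac{1+x}{1-x}\,\sigma_f(\mathrm dx).
\]
Each is the limit, as $\beta\uparrow1$, of the same expression for the operators $\beta K_i$, whose spectra lie in $[\beta\lambda,1]$. The constants are continuous in $\lambda$. It therefore suffices to compare the two expressions for self-adjoint operators with $\|K_i\|<1$.

Let $K=\diag(K_1,\dots,K_n)$, and write $[\by,\bz]=\langle\by,(I-K^2)\bz\rangle$. The spectral assumption gives
\begin{equation}\label{eq:mu}
(I-K)^2\le\mu(I-K^2).
\end{equation}
Put $g_i=f+\sum_{t\ge1}K_{i+1}\cdots K_{i+t}f$, so that $\bg=\bff+UK\bg$. Then
\begin{equation}\label{eq:gg}
\VD(f)=2\langle\bff,\bg\rangle-\|f\|^2=\|\bg\|^2-\|\bg-\bff\|^2=[\bg,\bg].
\end{equation}
Let $\bu=(I-K)\bg=\bff-(I-U)K\bg$. Then $J\bu=\bff$ and $B\bu=\bff-2(I-J)K\bg$. Consequently
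\begin{equation}\label{eq:const}
(I+K)\bg+A\bu=B\bu+2K\bg\in\ran J.
\end{equation}

Next put $h=(I-\bar K)^{-1}f$, $\bh=(h,\dots,h)$, and $\bz=(I-K)\bh$. Then $J\bz=\bff$. Since $2(I-K)=(I-K^2)+(I-K)^2$,
\[
\VR(f)=2\langle\bh,(I-K)\bh\rangle-\|f\|^2=[\bh,\bh]+\Delta,\qquad\Delta:=\|\bz-J\bz\|^2\le\mu[\bh,\bh].
\]
The vector $\bw=\bu-\bz=(I-K)(\bg-\bh)$ has $J\bw=0$. By~\eqref{eq:const}, $[\bg-\bh,\bg]=-\langle\bw,A\bu\rangle=-\langle\bw,A\bz\rangle$. Using~\eqref{eq:mu} and~\eqref{eq:A},
\[
\begin{aligned}
\VD(f)&=[\bh,\bh]+2[\bg-\bh,\bg]-[\bg-\bh,\bg-\bh]\\
&\le[\bh,\bh]-2\langle\bw,A\bz\rangle-\|\bw\|^2/\mu\\
&\le[\bh,\bh]+\mu\|A\bz\|^2\le[\bh,\bh]+\mu\cot^2(\pi/n)\,\Delta.
\end{aligned}
\]
As $0\le\Delta\le\mu[\bh,\bh]$, the upper bound follows. Its constant is $1$ exactly when $\mu\le\tan^2(\pi/n)$, that is, when $\lambda\ge\cos(2\pi/n)$.

For the lower bound, note that $\langle\bh,(I-K)(\bg-\bh)\rangle=\langle\bh,\bw\rangle=0$. Hence
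\[
\VR(f)\le2\langle\bh,(I-K)\bh\rangle\le2\langle\bg,(I-K)\bg\rangle\le(1+\mu)[\bg,\bg].
\]
Optimality is proved in Appendix~\ref{app:sharp}.
\end{proof}

For $n=2,3,4$, the thresholds are $-1$, $-1/2$ and $0$. So cycling through at most four positive semi-definite updates is never worse than mixing them uniformly. The ordering for $n=2$ is the theorem of \cite{andrieu2016}. The idea of working on $H^n$ and isolating a skew-symmetric part, used throughout this section, also comes from that paper.

\section{Convergence Rate}\label{sec:rate}

We return to Gibbs updates, with $p$ uniform. The $L^2$ convergence rates per update are
\[
\rD=\spr(P_1\cdots P_n)^{1/n},\qquad\rR=\Big\|\frac1n\sum_{i=1}^nP_i\Big\|,
\]
where $\spr$ is the spectral radius on $H$. When $n=2$, $\rD=2\rR-1$ \citep{qin2022,qin2024}. The following is the counterpart of this identity for larger $n$.

\begin{theorem}\label{thm:rate}
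For every target,
\begin{equation}\label{eq:region}
1-\frac1n\le\rR\le1,\qquad0\le\rD\le\sqrt{1-4\sin^2(\pi/n)\,\rR(1-\rR)}.
\end{equation}
If $n\ge3$, the pairs $(\rR,\rD)$ arising from positive densities on $[0,1]^n$ are dense in this region.
\end{theorem}

\begin{proof}
Since $H\ne\{0\}$, it contains a nonzero function of a single component. This function is fixed by $n-1$ of the projections, so $\rR\ge1-1/n\ge1/2$.

For the bound on $\rD$, complexify $H$ and assume that $\rD>0$. A spectral value $\nu$ of $P_1\cdots P_n$ with $|\nu|=\rD^n$ lies on the boundary of the spectrum. Hence there is a sequence of unit vectors $x$ along which $P_1\cdots P_nx=\nu x+o(1)$. Put $x_j=P_j\cdots P_nx$ and $e_j=x_j/\|x_j\|\in\ran P_j$. Then $|\langle e_j,e_{j+1}\rangle|=\|x_j\|/\|x_{j+1}\|$ for $j<n$, and $|\langle e_n,e_1\rangle|=\|x_n\|+o(1)$. The product of these $n$ numbers is $\rD^n+o(1)$.

Multiply $e_2,\dots,e_n$ in turn by unimodular scalars so that the phase of each $\langle e_j,e_{j+1}\rangle$ is the same $n$th root of the phase of their product. By the inequality of arithmetic and geometric means, $\be=(e_1,\dots,e_n)$ then satisfies $|\langle\be,U\be\rangle|\ge\rD-o(1)$.

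Write $e_j=\sum_{k=0}^{n-1}\omega^{jk}h_k$ and $a_k=\|h_k\|^2$. Then $\sum_ka_k=1$ and $|\langle\be,U\be\rangle|=|\sum_ka_k\omega^k|$. Since $h_k=n^{-1}\sum_j\omega^{-jk}e_j$,
\[
a_k\le\frac1n\sum_j|\langle e_j,P_jh_k\rangle|\le\Big(\frac1n\sum_j\|P_jh_k\|^2\Big)^{1/2}\le\sqrt{\rR a_k}.
\]
Thus every $a_k\le\rR$. As $\rR\ge1/2$, this implies $\sum_ka_k^2\le\rR^2+(1-\rR)^2$. Therefore
\[
\begin{aligned}
1-\Big|\sum_ka_k\omega^k\Big|^2&=\frac12\sum_{k,l}a_ka_l|\omega^k-\omega^l|^2\\
&\ge2\sin^2(\pi/n)\Big(1-\sum_ka_k^2\Big)\ge4\sin^2(\pi/n)\,\rR(1-\rR).
\end{aligned}
\]
This proves~\eqref{eq:region}. Density is proved in Appendix~\ref{app:rate}.
\end{proof}

The bounds of \cite{gaitonde2024} and \cite{kwon2026b} concern the norm $\|P_1\cdots P_n\|$. They imply that $1-\rD$ is at least of order $n^{-2}(1-\rR)$. \cite{feshchenko2019} studied the worst case of this norm through a reduction to Gram matrices of unit vectors, like the one above. Theorem~\ref{thm:rate} gives the exact worst case for the rate itself.

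It also shows that there is no quantitative converse. Already for $n=3$, $\rD$ can be arbitrarily near $0$ while $\rR$ is arbitrarily near $1$. Open Problem~3.7 of \cite{chlebicka2025} asks whether a DG gap that is polynomial in $1/n$ forces such an RG gap. \cite{gaitonde2024} proved that it does when the DG gap is defined by the norm. When it is defined by the spectral radius, Theorem~\ref{thm:rate} shows that it does not.

\section{Discussion}\label{sec:discuss}

Splittings explain why two components are special. When $n=2$, the matrix $A$ vanishes, so the DG sampler selects the splitting of least norm and attains the bound in Proposition~\ref{pro:any}. It is then optimal, for every $f$, among all scans that update the two components equally often. When $n\ge3$, the matrix $A$ can push $\bu$ away from the minimizer, by an amount that $\|A\|=\cot(\pi/n)$ controls.

Several questions remain. We have not found the optimal constants for periodic scans that visit a component more than once per period, such as $n$-component versions of the modified DG sampler of \cite{qin2024}. Theorem~\ref{thm:rate} covers only uniform $p$. Finally, the extremal targets in the Appendix are artificial, and better constants may hold in structured classes such as log-concave densities.

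\appendix
\bigskip
{\noindent\LARGE\bf Appendix}

\section{Realizing Projections by Gibbs Samplers}\label{app:real}

Call a tuple $(P_1^0,\dots,P_n^0)$ of orthogonal projections on a finite-dimensional Euclidean space $H_0$ a \emph{system}. Write $Q_i^0=I-P_i^0$, and define $\rR^0$ and $\rD^0$ as in Section~\ref{sec:rate}.

\begin{lemma}\label{lem:real}
For each system there is a finite-dimensional Euclidean space $H_1$ with the following property. For every $\delta>0$, some target with a positive density on $[0,1]^n$ satisfies:
\begin{enumerate}
\item[(i)] $L_0^2(\Pi)$ contains an isometric copy $\mathcal E$ of $H_0\oplus H_1$ that is invariant under every $P_i$, and $\|P_i|_{\mathcal E}-P_i^0\oplus0\|\le\delta$;
\item[(ii)] $|\rD-\rD^0|\le\delta$ and $\rR^0-\delta\le\rR\le\max\{\rR^0,1-1/n\}+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a Gaussian model.} Let $Y_*,\xi_1,\dots,\xi_n$ be independent standard normal vectors in $H_0,\ran P_1^0,\dots,\ran P_n^0$. For $\varepsilon>0$, put $Y_i=P_i^0Y_*+\varepsilon\xi_i$. Let $Y=(Y_k)$, where $k$ ranges over $\{*,1,\dots,n\}$. This Gaussian vector is nondegenerate, so it has a positive density $c$ with respect to the product of the laws of the $Y_k$.

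Let $\mathcal E$ be the space of linear functions of $Y$. The coordinates $(Y_*,\xi_1,\dots,\xi_n)$ identify it with $H_0\oplus H_1$, where $H_1=\bigoplus_i\ran P_i^0$. On $\mathcal E$, the operator $\E[\,\cdot\mid Y_i]$ is the projection $P_i^\varepsilon$ onto $\{\langle a,Y_*+\varepsilon\xi_i\rangle:a\in\ran P_i^0\}$. This tends to $P_i^0\oplus0$ as $\varepsilon\to0$.

The space $L_0^2(Y)$ is the orthogonal sum of the symmetric tensor powers of $\mathcal E$ of orders $m\ge1$. On the $m$th of these, $\E[\,\cdot\mid Y_i]$ acts as $(P_i^\varepsilon)^{\otimes m}$ \citep[Chapter~4]{janson1997}. Now $P^{\otimes m}\le P\otimes I\otimes\dots\otimes I$ for a projection $P$, and $\|(M^{\otimes m})^t\|\le\|M^t\|$ for a contraction $M$. So the two rates of these operators on $L_0^2(Y)$ equal their rates on $\mathcal E$. By continuity of eigenvalues, they tend to $\rR^0$ and $\rD^0$. Fix $\varepsilon$ small enough that all these approximations are within $\delta$.

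\emph{Step 2: the target.} We now arrange that updating component $i$ keeps $Y_i$ and redraws every other $Y_k$. The device is additive secret sharing.

Let $q$ be an odd prime, and let $Z=(s_l,t_l)_{l\ge1}$ have the Haar distribution on the compact group $\mathbb G=(\mathbb F_q^2)^{\mathbb N}$. The sequence $(s_l-t_l^2)_l$ has an atomless law and is independent of $(t_l)_l$. Choose functions $\kappa_k(Z)$ of this sequence such that $\kappa_k(Z)$ has the law of $Y_k$. For $(a,b)\ne(0,0)$, the quadratic Gauss sum satisfies $|\sum_{t\in\mathbb F_q}e^{2\pi\mathrm i(at^2+bt)/q}|\le\sqrt q$. Conditioning first on $(s_l-t_l^2)_l$, we obtain, for every nontrivial character $\eta$ of $\mathbb G$,
\begin{equation}\label{eq:gauss}
\big|\E[\eta(Z)\mid\kappa_k(Z)]\big|\le q^{-1/2}.
\end{equation}

Let the $i$th component be $x_i=(x_{ik})_{k\ne i}\in\mathbb G^n$, and put $Z_k=\sum_{i\ne k}x_{ik}$. Let $\Pi$ have density $c\big((\kappa_k(Z_k))_k\big)$ with respect to Haar measure. Base-$q$ expansions identify $\mathbb G^n$ with $[0,1]$ up to null sets, so this is a positive density on $[0,1]^n$.

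Under Haar measure the $Z_k$ are independent and Haar distributed. Under $\Pi$, therefore, $(\kappa_k(Z_k))_k$ has the law of $Y$, and we call it $Y$. Given $x_{-i}$, the variable $Z_i$ is fixed, and $x_i\mapsto(Z_k)_{k\ne i}$ is a translation. Hence $P_i=\E[\,\cdot\mid Z_i]$ on functions of $(Z_k)_k$, and $P_i=\E[\,\cdot\mid Y_i]$ on functions of $Y$. This proves (i).

\emph{Step 3: the remaining functions.} Use complex scalars. We claim that $L^2(Y)^\perp$ is an orthogonal sum of subspaces that are invariant under all $P_j$, and on each of which $\|P_iP_{i+1}\|\le q^{-1/2}$ for some $i$.

For $a\in\mathbb G$ and $k\notin\{i,i+1\}$, let $\theta_{ik}(a)$ add $a$ to $x_{ik}$ and subtract it from $x_{i+1,k}$. These maps generate the compact abelian group of all translations that fix $(Z_k)_k$. This group preserves $\Pi$ and each $\sigma(X_{-j})$, so it commutes with each $P_j$. Thus $L^2(\Pi)$ is the orthogonal sum of the eigenspaces $L_\chi$ indexed by its characters, and these are invariant.

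If $\chi$ is trivial, $L_\chi$ consists of the functions of $(Z_k)_k$. The $Z_k$ are conditionally independent given $Y$. So a function of $Z_1$ and a function of $Z_2$, both orthogonal to $L^2(Y)$, are orthogonal to each other. Hence $P_1P_2=0$ on $L_\chi\ominus L^2(Y)$.

If $\chi$ is nontrivial, then so is $\eta=\chi\circ\theta_{ik}$ for some $i$ and $k$. Let $h,h'\in L_\chi$ satisfy $P_ih=h$ and $P_{i+1}h'=h'$. Call the variables other than $x_{ik}$ and $x_{i+1,k}$ the remaining ones. The function $\eta(x_{i+1,k})h$ does not depend on $x_{ik}$ and is invariant under every $\theta_{ik}(a)$, so it depends only on the remaining variables. The same holds for $\overline{\eta(x_{ik})}\,h'$. It follows that $h'\bar h=\eta(Z_k)g$, where $g$ depends only on the remaining variables and $|g|=|hh'|$.

Under Haar measure, $Z_k$ is independent of the remaining variables. The density of $\Pi$ is a function of these variables and $Y_k$. Conditioning on them and on $Y_k$, and using~\eqref{eq:gauss}, we get
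\[
|\E[h'\bar h]|\le q^{-1/2}\,\E|hh'|\le q^{-1/2}\|h\|\|h'\|.
\]
This proves the claim.

Two projections satisfy $\|P_i+P_{i+1}\|\le1+\|P_iP_{i+1}\|$. On $L^2(Y)^\perp$, the claim therefore gives
\[
\Big\|\frac1n\sum_jP_j\Big\|\le1-\frac1n+q^{-1/2},\qquad\|(P_1\cdots P_n)^2\|\le q^{-1/2}.
\]
Together with Step~1, this proves (ii) for large $q$.
\end{proof}

\section{Sharpness of the Variance Bounds}\label{app:sharp}

\emph{Reduction to systems.} Consider a system with $\rR^0<1$. For $f\in H_0$, define $\VR(f,p)$ and $\VD(f)$ by the formulas of Propositions~\ref{pro:VR} and~\ref{pro:VD}. These formulas give the same values when computed in any invariant subspace containing $f$, because its orthogonal complement is also invariant and $N$ decomposes accordingly.

The values are also continuous in the projections. For $\VR$, this follows from $\VR(f,p)=2\langle f,L^{-1}f\rangle-\|f\|^2$. For $\VD$, put $C\bz=n^{-1}\sum_iQ_i^0z_i$, so that $CC^*=n^{-1}\sum_iQ_i^0$ is invertible. Then use~\eqref{eq:u} with
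\[
\bz=C^*(CC^*)^{-1}f,\qquad P_N=\diag(Q_i^0)-C^*(CC^*)^{-1}C.
\]
By Lemma~\ref{lem:real}, the values for the system are limits of the values for Gibbs samplers with positive densities and $\rR<1$, with $\|f\|$ unchanged. A gap for uniform $p$ implies a gap for every $p$. It thus suffices to prove optimality for systems.

\emph{The systems.} Fix a nonzero $\zeta\in\R^n$, and let $N_0$ be either $\{0\}$ or the span of $A\zeta$. In both cases the entries of every vector in $N_0$ sum to zero. Let $m_i$ be the $i$th column of the orthogonal projection matrix onto $N_0^\perp$. For $\varepsilon>0$, put $v_i=(1,\varepsilon m_i)\in\R^{n+1}$. Then $\sum_ix_iv_i=0$ if and only if $x\in N_0$.

Let $H_0$ be the span of the $v_i$, and let $Q_i^0$ project onto $\R v_i$. Then $\rR^0<1$. The splittings of $f=n^{-1}\sum_i\zeta_iv_i$ are the vectors $(x_iv_i)_i$ with $x\in\zeta+N_0$. For every matrix $M$ and all $x,y\in\R^n$,
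\begin{equation}\label{eq:lim}
n\big\langle(x_iv_i)_i,M(y_iv_i)_i\big\rangle\to x^\top My\quad\text{as }\varepsilon\to0.
\end{equation}

If $N_0=\{0\}$, there is only one splitting, and
\begin{equation}\label{eq:case1}
n\VD(f)\to\zeta^\top\zeta,\qquad n\VR(f,p)\to\zeta^\top\Lambda(p)\zeta.
\end{equation}
If $N_0$ is spanned by $A\zeta\ne0$, then $\bu$ corresponds to $x=\zeta+sA\zeta$ for some scalar $s$. By~\eqref{eq:lim}, the condition $B\bu\perp N$ gives
\[
s\to-\frac{(A\zeta)^\top B\zeta}{(A\zeta)^\top BA\zeta}=-1.
\]
Therefore
\begin{equation}\label{eq:case2}
n\VD(f)\to|\zeta-A\zeta|^2=\zeta^\top G\zeta,\qquad\limsup_{\varepsilon\to0}n\VR(f,p)\le\zeta^\top\Lambda(p)\zeta.
\end{equation}
When $A\zeta=0$, \eqref{eq:case2} follows from~\eqref{eq:case1}.

Choosing $\zeta$ to be a maximizer in the definition of $k_2(p)$ or $k_1(p)$ completes the proof of Theorem~\ref{thm:main}. For Corollary~\ref{cor:unif}, take $\zeta_j=\cos(2\pi j/n)$. Then $J\zeta=0$, so $\|f\|\to0$, and $|A\zeta|=\cot(\pi/n)|\zeta|$. Now~\eqref{eq:case1} and~\eqref{eq:case2} give the two constants in~\eqref{eq:unif}.

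\emph{Reversible updates.} Keep this last $\zeta$, and let $\Pi$ be the standard normal law on $H_0$. For $\lambda\le0$, let $K_i$ be the move
\[
x\mapsto P_i^0x+\lambda Q_i^0x+\sqrt{1-\lambda^2}\,Q_i^0\xi,
\]
where $\xi\sim\Pi$ is independent of $x$. It is reversible, and Hermite polynomials diagonalize it with eigenvalues $\lambda^m\in[\lambda,1]$, $m\ge0$. For $\lambda>0$, stay put with probability $\lambda$, and otherwise make the move with $\lambda=0$.

In both cases $K_i$ acts on linear functions as $I-(1-\lambda)Q_i^0$. No nonzero vector is fixed by all the $P_i^0$, so $K_1\cdots K_n$ has norm less than one on this finite-dimensional space. Hence~\eqref{eq:summ}, \eqref{eq:gg} and~\eqref{eq:const} hold there. They show that $\bu\in\F(f)$, that $(I+\mu A)\bu\perp N$, and that $\VD(f)=\|\bu\|^2/\mu$. Since $2/(1-\lambda)=1+1/\mu$, we also have
\[
\VR(f)+\|f\|^2=(1+1/\mu)\min_{\bz\in\F(f)}\|\bz\|^2.
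\]
If $N_0=\{0\}$, then $\VR(f)/\VD(f)\to1+\mu$. If $N_0$ is the span of $A\zeta$, the calculation above gives $x\to\zeta-\mu A\zeta$, so
\[
\liminf_{\varepsilon\to0}\frac{\VD(f)}{\VR(f)}\ge\frac{1+\mu^2\cot^2(\pi/n)}{1+\mu}.
\]
The ratio $1$ is attained when all the $K_i$ coincide. This completes the proof of Theorem~\ref{thm:mwg}.

\section{Proof of Density in Theorem~\ref{thm:rate}}\label{app:rate}

Let $n\ge3$ and $\rho\in[1-1/n,1)$. Put $\varphi=|\rho+(1-\rho)\omega|=\sqrt{1-4\sin^2(\pi/n)\rho(1-\rho)}$, and let $\gamma\in[0,1]$. We construct one system with $\rR^0\le\rho$ and $\rD^0=\gamma\varphi$, and another with $\rR^0=\rho$ and $\rD^0=0$. Their direct sum has rates $(\rho,\gamma\varphi)$, and Lemma~\ref{lem:real} then finishes the proof.

\emph{The first system.} For a probability vector $(a_k)_{k=0}^{n-1}$, let $P_j^0$ project $\mathbb C^n\cong\R^{2n}$ onto the complex line through $(\sqrt{a_k}\,\omega^{jk})_k$. The average of these projections is $\diag(a_k)$. Their product has complex rank at most one, and its trace has modulus $|\sum_ka_k\omega^k|^n$. So $\rR^0=\max_ka_k$ and $\rD^0=|\sum_ka_k\omega^k|$. Take
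\[
a=\gamma\,(\rho,1-\rho,0,\dots,0)+(1-\gamma)(1/n,\dots,1/n).
\]

\emph{The second system.} We use a fractional power of a shift, a standard source of operators with sectorial behavior \citep[see][]{dungey2011}. Let $D$ be the $d\times d$ nilpotent shift. For $s\in[0,1]$, define $W=(I-sD)^{1/50}$ by the binomial series. Then $I-W$ is nilpotent. Put $M=(W+W^\top)/5$ and
\[
\Gamma=\begin{pmatrix}I-M&0&M\\0&M&W-2M\\M&W^\top-2M&M\end{pmatrix}.
\]

We first check that $\Gamma$ is positive definite. The matrices $W$ and $M$ are Toeplitz, with symbols $w(\theta)=(1-se^{\mathrm i\theta})^{1/50}$ and $m(\theta)=\frac25\operatorname{Re}w(\theta)$. The quadratic form of $\Gamma$ is the average over $\theta$ of that of its $3\times3$ symbol, evaluated at trigonometric polynomials. So it suffices that the symbol be positive definite for almost every $\theta$. Where $w\ne0$, we have $0<m\le\frac25\cdot2^{1/50}<0.41$ and $|\arg w|\le\pi/100$. The Schur complement of the upper left $2\times2$ block, divided by $m$, is
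\[
1-\frac m{1-m}-\Big|\frac wm-2\Big|^2=\frac34-\frac m{1-m}-\frac{25}4\tan^2(\arg w)>0.75-0.70-0.01>0,
\]
as required.

Write $\Gamma^{1/2}=(F_1\ F_2\ F_3)$ with $3d\times d$ blocks, and put
\[
R_1=F_1+F_2,\qquad R_2=F_1-F_3,\qquad R_3=F_1.
\]
For $i\le3$, let $P_i^0$ project onto $\ran R_i$. For $i>3$, let $P_i^0=P_3^0$. The entries of $\Gamma$ give
\[
R_1^\top R_1=I,\qquad R_3^\top(R_1-R_3)=0,\qquad R_2^\top(R_3-R_2)=0,\qquad R_1^\top R_2=I-W.
\]
Hence $P_3^0R_1=R_3$, $P_2^0R_3=R_2$, and $P_1^0R_2=R_1(I-W)$. The product $P_1^0\cdots P_n^0$ maps into $\ran R_1$ and acts there as $I-W$. It is therefore nilpotent, and $\rD^0=0$.

The $R_i$ have full column rank, so $\rR^0$ is continuous in $s$. At $s=0$, we have $R_1^\top R_2=0$, and hence $\rR^0\le1-1/n$. At $s=1$, take $x=d^{-1/2}(1,\dots,1)^\top$. By Fej\'er's theorem, $x^\top Mx\to m(0)=0$ as $d\to\infty$. Since $|F_2x|^2=|F_3x|^2=x^\top Mx$, the unit vector $R_1x$ is within $2(x^\top Mx)^{1/2}$ of the range of every $P_i^0$. Thus $\rR^0\to1$. For large $d$, some $s\in[0,1]$ therefore gives $\rR^0=\rho$. \qed

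\begin{thebibliography}{99}

\bibitem[Andrieu(2016)]{andrieu2016}
Andrieu, C. (2016). On random- and systematic-scan samplers. \emph{Biometrika} \textbf{103} 719--726.

\bibitem[Chlebicka et~al.(2025)]{chlebicka2025}
Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2025). Solidarity of Gibbs samplers: the spectral gap. \emph{Ann. Appl. Probab.} \textbf{35}. arXiv:2304.02109.

\bibitem[Dungey(2011)]{dungey2011}
Dungey, N. (2011). Subordinated discrete semigroups of operators. \emph{Trans. Amer. Math. Soc.} \textbf{363} 1721--1741.

\bibitem[Feshchenko(2019)]{feshchenko2019}
Feshchenko, I. (2019). On the optimal error bound for the first step in the method of cyclic alternating projections. arXiv:1908.00531.

\bibitem[Gaitonde and Mossel(2024)]{gaitonde2024}
Gaitonde, J. and Mossel, E. (2024). Comparison theorems for the mixing times of systematic and random scan dynamics. arXiv:2410.11136.

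\bibitem[Greenwood et~al.(1998)]{greenwood1998}
Greenwood, P.~E., McKeague, I.~W. and Wefelmeyer, W. (1998). Information bounds for Gibbs samplers. \emph{Ann. Statist.} \textbf{26} 2128--2156.

\bibitem[Halmos(1969)]{halmos1969}
Halmos, P.~R. (1969). Two subspaces. \emph{Trans. Amer. Math. Soc.} \textbf{144} 381--389.

\bibitem[Janson(1997)]{janson1997}
Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem[Kipnis and Varadhan(1986)]{kipnis1986}
Kipnis, C. and Varadhan, S.~R.~S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} \textbf{104} 1--19.

\bibitem[Kwon(2026)]{kwon2026b}
Kwon, Y. (2026). Cost comparisons for random and deterministic scans in component-wise Markov chains. arXiv:2610.01121.

\bibitem[Kwon et~al.(2026)]{kwon2026a}
Kwon, Y., Jones, G. and Qin, Q. (2026). Solidarity of spectral gaps for component-wise Markov chains. arXiv:2604.23229.

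\bibitem[Lyons and Zheng(1988)]{lyons1988}
Lyons, T.~J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} 249--271.

\bibitem[Qin(2024)]{qin2024}
Qin, Q. (2024). Analysis of two-component Gibbs samplers using the theory of two projections. \emph{Ann. Appl. Probab.} \textbf{34} 4310--4341. arXiv:2201.12500.

\bibitem[Qin and Jones(2022)]{qin2022}
Qin, Q. and Jones, G.~L. (2022). Convergence rates of two-component MCMC samplers. \emph{Bernoulli} \textbf{28} 859--885.

\end{thebibliography}

\end{document}
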